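\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,geometry}

\title{On the two-quantifier theory of the degrees of interpretability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cl}{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\scc}{\mathsf{c}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\rH}{\mathrel{H}}
\newcommand{\rV}{\mathrel{V}}

\begin{document}

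\maketitle

\begin{abstract}
We study the lattice of degrees of interpretability over Peano Arithmetic, whose full first-order theory is known to be non-arithmetical.
We prove that already its $\forall\exists$ theory is undecidable.
The same holds over every consistent r.e.~extension of Peano Arithmetic and in every interval with more than one element.
Since the existential theory is decidable, this determines the least number of quantifier blocks at which undecidability occurs.
In contrast, the $\forall\exists$ theory of the sublattice of $\Pi_1$ degrees over Peano Arithmetic is decidable by a theorem of Lindstr\"om and Shavrukov.
\end{abstract}

\section{Introduction}

Fix a consistent recursively enumerable (r.e.)\ extension $T$ of Peano Arithmetic $\PA$.
Two r.e.~extensions of $T$ in the same language have the same \emph{degree of interpretability} if each of them is interpretable in the other.
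Ordered by interpretability, these degrees form a distributive lattice $\D_T$.
This lattice was introduced by Lindstr\"om \cite{Lin79,Lin84} and, in an isomorphic form, by \v{S}vejdar \cite{Sve}.

Shavrukov \cite{Sha} proved that the first-order theory of $\D_\PA$ is not arithmetical.
As with other degree structures, one then asks how many quantifiers are needed for undecidability.
The existential theory is easily seen to be decidable, so the first real case is that of $\forall\exists$ sentences.
These include the statements of density, splitting and cupping, and all problems about extending embeddings of finite lattices.

Two related lattices have decidable $\forall\exists$ theories.
Lachlan \cite{Lac} proved this for the r.e.~sets modulo finite sets.
Lindstr\"om and Shavrukov \cite{LS} proved it for the $\Sigma_1$ sentences modulo provable equivalence in $\PA$.
The latter lattice is isomorphic to the sublattice of $\D_\PA$ formed by the degrees of the theories $\PA+\pi$ with $\pi\in\Pi_1$.
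On the other hand, Miller, Nies and Shore \cite{MNS} showed that the $\forall\exists$ theory of the r.e.~Turing degrees is undecidable in a language with join and meet.
To our knowledge, the case of $\D_\PA$ itself has remained open.

We settle this case. For every $T$ and all $\mathbf a<\mathbf b$ in $\D_T$, we prove that
\begin{enumerate}
\item the $\forall\exists$ theory of the lattice $[\mathbf a,\mathbf b]$ is undecidable, while its existential theory is decidable; and
\item the $\forall\exists\forall$ theory of $[\mathbf a,\mathbf b]$ as a partial order is undecidable.
\end{enumerate}
A single reduction from the halting problem works for all theories and all intervals.

The idea is as follows.
A degree amounts to an r.e.~list of $\Sigma_1$ sentences.
Inside a model, finitely many such lists produce an array which increases in two directions: with the number of sentences taken into account, and with the bound on their witnesses.
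Each row of the array changes only boundedly often.
However, the rows pass through any given value in a fixed order, and so they can serve as the cells of a queue.
We show that universal formulas can make this queue reliable enough to carry a computation.

Section \ref{Back} recalls the known results on $\D_T$, and Section \ref{Pre} collects our tools.
In Section \ref{Sent}, we associate an $\exists\forall$ sentence with each Turing machine.
Section \ref{Halt} treats machines which halt, and Section \ref{Nonhalt} treats those which do not.
The main theorem and its corollaries are in Section \ref{Main}.

\section{Background}\label{Back}

All theories below are r.e.~extensions of $\PA$ in the language of $\PA$, and $T$ is always consistent.
The inconsistent theories make up the greatest element of $\D_T$.
The language of lattices is $\{\vee,\wedge\}$, and $x\leq y$ abbreviates $x\vee y=y$.

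The study of $\D_T$ rests on the following characterization, which goes back to Orey, H\'ajek, Guaspari and Lindstr\"om.

\begin{fact}[See Lindstr\"om {\cite[Chapter 6]{Lin}}]\label{OH}
A theory $S$ is interpretable in a theory $S'$ if and only if every $\Pi_1$ theorem of $S$ is a theorem of $S'$.
\qed
\end{fact}

\begin{defn}
An \emph{ideal} (over $T$) is an r.e.~set $I$ of $\Sigma_1$ sentences which contains $0=1$, is closed under disjunction, and contains every $\Sigma_1$ sentence $\tau$ such that $T\vdash\tau\to\sigma$ for some $\sigma\in I$.
\end{defn}

For an extension $S$ of $T$, the $\Sigma_1$ sentences refutable in $S$ form an ideal.
Every ideal $I$ arises in this way, namely from $T+\{\neg\sigma:\sigma\in I\}$.
By Fact \ref{OH}, we may therefore identify $\D_T$ with the lattice of ideals under inclusion.
The principal ideals form a copy of the lattice $\Sigma_1/T$ of $\Sigma_1$ sentences modulo $T$-provable equivalence.

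\begin{fact}[Lindstr\"om and Shavrukov \cite{LS}]\label{FLS}
The $\forall\exists$ theory of the lattice $\Sigma_1/\PA$ is decidable.
\qed
\end{fact}

For the full theories, Shavrukov obtained the following by applying and adapting Nies' work \cite{Nie} on r.e.~ideals of effectively dense Boolean algebras.

\begin{fact}[Shavrukov \cite{Sha}]\label{FSh}
The first-order theories of $\Sigma_1/\PA$ and of\/ $\D_\PA$ are not arithmetical.
\qed
\end{fact}

These two facts, neither of which is used in our proofs, leave the following question.

\begin{prob}\label{Q}
Is the $\forall\exists$ theory of the lattice $\D_\PA$ decidable?
\end{prob}

Theorem \ref{main} answers it negatively.

\section{Preliminaries}\label{Pre}

We use a primitive recursive predicate ``$\sigma$ is \emph{verified by time} $t$'', provably monotone in $t$, such that each $\Sigma_1$ sentence $\sigma$ is $\PA$-provably equivalent to the statement that $\sigma$ is verified by some time (see \cite{HP}).
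We write $M\sqsubseteq M'$ if every $\Sigma_1$ sentence true in $M$ is true in $M'$.

An ideal $I$ \emph{holds} in a model $M$ of $T$, in symbols $M\models I$, if \emph{some} member of $I$ is true in $M$.
The ideal generated by an r.e.~set of $\Sigma_1$ sentences holds in $M$ just when one of the generators does.
In particular, joins and meets of ideals behave as disjunctions and conjunctions.
By compactness,
\begin{equation}\label{sem}
I\leq I'\quad\text{if and only if}\quad I'\text{ holds in every model of $T$ in which $I$ holds.}
\end{equation}

\begin{fact}[Kripke \cite{Kri}]\label{flex}
For any consistent theory $S$, there is a $\Sigma_1$ formula $\xi(x)$ such that $\PA$ proves that at most one $x$ satisfies $\xi(x)$, and $S+\xi(\overline k)$ is consistent for every $k\in\omega$.
\qed
\end{fact}

The next lemma is a version for trees of the existence of doubly conservative sentences (see Guaspari \cite{Gua} and Lindstr\"om \cite[Chapter 5]{Lin}).
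Its proof uses a Solovay function \cite{Sol} of the kind familiar from interpretability logic \cite{Ber}, and we claim no novelty for it.

\begin{lem}\label{tree}
Let $S$ be a consistent theory and $\mathcal T$ a finite rooted tree.
There is a primitive recursive function $\ell$ which, provably in $\PA$, starts at the root of $\mathcal T$ and at each step either stays or moves to a child, and whose final value $\ell(M)$ in models $M$ of $S$ has the following properties:
\begin{enumerate}
\item If $v$ is a child of $\ell(M)$, then there is $M'\models S$ with $M\sqsubseteq M'$ and $\ell(M')=v$;
\item If $v\leq\ell(M)$, then there is $M'\models S$ with $M'\sqsubseteq M$ and $\ell(M')=v$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the recursion theorem.
Let $\lambda_v$ say that the final value of $\ell$ is $v$.
For a $\Sigma_1$ sentence $\sigma$, let $\theta_{v,\sigma}$ say that there is $t$ such that $\ell(t)\neq v=\ell(t+1)$ and $\sigma$ is verified by time $t$.
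Suppose $\ell(t)=u$.
Look for the least $p\leq t$ such that
\begin{itemize}
\item[(a)] $p$ is an $S$-proof of $\neg\theta_{v,\sigma}$, where $v$ is a child of $u$ and $\sigma$ is verified by time $t$; and
\item[(b)] every $\Sigma_1$ sentence $\tau$ for which $\lambda_u\to\tau$ has an $S$-proof $\leq p$ is verified by time $t$.
\end{itemize}
Put $\ell(t+1)=v$ if there is such a $p$, and $\ell(t+1)=u$ otherwise.
A move makes $\theta_{v,\sigma}$ true.
Hence, in a model of $S$, every move is caused by a nonstandard $p$.

2: Suppose $v<\ell(M)$.
Since $\ell$ leaves $v$ in $M$, condition (b) shows that all $\Sigma_1$ consequences of $S+\lambda_v$ are true in $M$.
Thus $S+\lambda_v$ is consistent with the $\Pi_1$ theory of $M$.

1: Let $\sigma$ be a $\Sigma_1$ sentence true in $M$.
If $\neg\theta_{v,\sigma}$ had an $S$-proof $p$, then $p$ would satisfy (a) and (b) at all sufficiently late times in $M$, and $\ell$ would leave its final value.
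So there is a model $M_1$ of $S+\theta_{v,\sigma}$.
By 2, there is a model $M_0\sqsubseteq M_1$ of $S$ with $\ell(M_0)=v$.
The $\Sigma_1$ sentence saying that $\ell$ enters $v$ while $\sigma$ is still unverified is false in $M_1$, and hence in $M_0$.
Therefore $M_0\models\sigma$.
Now apply compactness.
\end{proof}

Finally, we put the halting problem into a convenient form.
It is the usual coding of computations by tilings, with the rows of the tiling written one after another.

\begin{defn}
A \emph{system} consists of a finite alphabet $\A$, two disjoint sets of \emph{initial} and \emph{final} letters, an initial letter $a$, a map $\varphi\colon\A\to\mathbb Z/3\mathbb Z$, and binary relations $H$ and $V$ on $\A$ such that:
\begin{itemize}
\item if $s\rH s'$, then $\varphi(s')=\varphi(s)+1$, and $s$ is initial if $s'$ is;
\item if $s\rV s'$, then $\varphi(s')=\varphi(s)$.
\end{itemize}
The \emph{width} of a word $u_1\ldots u_n$ is the number $L$ of indices $j$ with $u_j$ initial.
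The word is a \emph{solution} if $u_1=a$, $u_n$ is final, $u_j\rH u_{j+1}$ for $1\leq j<n$, and $u_{j-L}\rV u_j$ for $L<j<n$.
\end{defn}

In a solution, the initial letters are exactly $u_1,\ldots,u_L$.

\begin{lem}\label{TM}
From a Turing machine one can compute a system which has a solution of width at least $2$ if the machine halts on the blank tape, and has no solution otherwise.
\end{lem}

\begin{proof}
We may assume that the tape is one-way infinite, that the head never falls off its left end, and that the starting state is not halting.
Let $\Delta$ consist of the tape symbols, the pairs of a state and a tape symbol, and a separator $\$$.
Write $b$ for the blank and $q$ for the pair of the starting state and $b$.
Let $\delta\colon\Delta^3\to\Delta$ compute the next content of a square from the contents of that square and its two neighbours.
We put $\delta(x,\$,z)=\$$, so that a head which moves onto $\$$ disappears.

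The letters are the tuples $(x,y,z,i,\varepsilon)\in\Delta^3\times\mathbb Z/3\mathbb Z\times\{0,1\}$, where $\varepsilon=0$ is allowed only if $(x,y)$ is one of $(\$,\$)$, $(\$,q)$, $(q,b)$, $(b,b)$.
Such a letter has $\varphi$-value $i$.
It is initial if $\varepsilon=0$, and final if $\varepsilon=1$ and $x$ contains a halting state.
Let $a=(\$,\$,q,1,0)$.
The relation $H$ holds between $(x,y,z,i,\varepsilon)$ and $(x',y',z',i',\varepsilon')$ if $(x',y')=(y,z)$, $i'=i+1$ and $\varepsilon'\geq\varepsilon$.
The relation $V$ holds between them if $i'=i$ and $y'=\delta(x,y,z)$.

In a solution of width $L$, the second coordinates of $u_1,\ldots,u_{n-1}$ spell out successive configurations of the machine on $L-1$ squares, separated by $\$$.
The last of these coordinates contains a halting state, so the machine halts.
Conversely, a halting computation yields a solution whose width is any sufficiently large multiple of $3$.
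\end{proof}

\section{A two-quantifier sentence}\label{Sent}

From now until the end of Section \ref{Nonhalt}, we fix a system.
Add a new letter $\#$, put $\A^\#=\A\cup\{\#\}$, and extend $H$ by the single pair $\#\rH a$.

\begin{defn}
The finite partial order $P$ is generated by the chains
\begin{gather*}
0<\sw^1_s<\sw^2_s<\sm<\sr^1_s<\sr^2_s<\sd<\top
\quad\text{and}\quad \sw^2_s<\scc_s<\sd\qquad(s\in\A),\\
0<\sw^1_\#<\sw^2_\#<\sr^2_\#<\top,
\end{gather*}
together with the relations
\[
\sw^1_{s'}<\sw^2_s\quad\text{for }s\rH s',\qquad\qquad
\sr^1_{s'}<\sr^2_s\quad\text{for all }s'\in\A,\ s\in\A^\#.
\]
For $s\in\A^\#$, let $P_s$ be the set of elements of the chains displayed for $s$.
We write $\dn y$ for $\{x\in P:x\leq y\}$.
\end{defn}

One should think of $P_s$ as the life of a cell carrying the letter $s$.
The cell is written ($\sw$), waits in the middle of a queue ($\sm$), and is read ($\sr$).

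\begin{defn}
The \emph{types} are the following disjoint subsets of $P$:
\[
W_s=\{\sw^1_s,\sw^2_s,\scc_s\},\quad R_s=\{\sr^1_s,\sr^2_s\}\quad(s\in\A),\qquad
W_\#=\{\sw^1_\#,\sw^2_\#\},\quad R_\#=\{\sr^2_\#\}.
\]
A letter $s\in\A$ \emph{matches} $s'\in\A^\#$ if either $s$ is initial and $s'=\#$, or $s$ is not initial, $s'\in\A$ and $s'\rV s$.
A set $J$ of types is \emph{good} if it contains $W_\#$, or contains $W_s$ and $R_{s'}$ such that $s$ matches $s'$.
Otherwise it is \emph{bad}.
\end{defn}

\begin{lem}\label{P}\leavevmode
\begin{enumerate}
\item For $s\in\A^\#$, every subset of $P$ has a least one among its upper bounds in $P_s$.
\item Each type is a convex subset of $P$. So are the set of all elements $\sw^i_s$ and the set of all elements $\sr^i_s$.
\item For $s\in\A$, the only element of $P_s$ above $\sw^1_\#$ is $\top$.
\item If a chain in $P$ contains some $\scc_s$, then the set of types which it meets is bad.
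\item The elements comparable with $\sw^1_\#$ or $\sw^2_\#$ are $0$, $\sw^1_a$, $\sw^1_\#$, $\sw^2_\#$, $\sr^2_\#$ and $\top$.
\end{enumerate}
\end{lem}

\begin{proof}
1: An incomparable pair in $P_s$ consists of $\scc_s$ and one of $\sm$, $\sr^1_s$, $\sr^2_s$.
Every lower bound of such a pair in $P$ lies below $\sw^2_s$.
Hence the upper bounds in question, which include $\top$, are closed under meets in $P_s$.

4: No element of $W_\#$ or of any $R_{s'}$ is comparable with $\scc_s$.

The other clauses are read off from the definition of $P$.
\end{proof}

\begin{defn}
A \emph{frame} is a family $(U_p)_{p\in P}$ of ideals such that
\[
U_q\leq U_p\ \text{ for }p\leq q,\qquad
U_p\wedge U_q\leq\bigvee_{r\geq p,q}U_r\ \text{ for all }p,q,\qquad
U_0\nleq\bigvee_{p\neq0}U_p.
\]
Given a frame and $M\models T$, let $f(M)$ be the greatest $p$ with $M\models U_p$, or $0$ if no $U_p$ holds in $M$.
The frame is \emph{coherent} if the following holds for each $y\in P\setminus\{0\}$ and each ideal $X$:
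\begin{quote}
If $X$ holds in all models $M$ with $f(M)\in\{\sw^1_s:y\in P_s\}$, then $X$ holds in all models $M$ with $f(M)=y$.
\end{quote}
\end{defn}

Coherence is a conservativity condition.
It will guarantee that a cell is read with the letter with which it was written.

\begin{defn}
A \emph{marking} of a frame consists of ideals $A_\tau$ for all types $\tau$, $E_J$ for all bad sets $J$, and $C_s$ for all $s\in\A$, such that for every $M\models T$:
\begin{description}
\item[M1] If $f(M)\in\tau$, then either $M\models A_\tau$, or $\tau\notin\{W_\#,R_\#\}$ and $M\models E_J$ for some bad $J$.
\item[M2] If $f(M)\in\tau$ and $M\models A_\tau\wedge E_J$, then $\tau\in J$.
\item[M3] If $f(M)=\scc_s$ and $M\models A_{W_s}$, then $M\models C_s$.
\item[M4] If $f(M)=\sd$ and $M\models C_s\wedge E_J$, then $W_s\in J$.
\item[M5] If $z$ is final and $f(M)\in W_z$, then $M\not\models A_{W_z}$.
\end{description}
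\end{defn}

Informally, $A_\tau$ accepts a cell as part of a correct computation, and $E_J$ objects that only the types in $J$ are present.
A false objection is refuted by \textbf{M2} or, with the help of $\scc_s$, by \textbf{M3} and \textbf{M4}.

Let $p\neq0$.
By (\ref{sem}), the statement that every model with $f(M)=p$ in which $X_1,\ldots,X_k$ all hold satisfies one of $Y_1,\ldots,Y_l$ is equivalent to
\[
U_p\wedge X_1\wedge\dots\wedge X_k\leq Y_1\vee\dots\vee Y_l\vee\bigvee_{q>p}U_q.
\]
In the instances that we need, the right-hand side is never an empty join.
So being a frame and being a marking are quantifier-free conditions, and coherence is a universal one.
Consequently,
\[
\psi:\quad\text{``there is a coherent frame which has no marking''}
\]
is an $\exists\forall$ sentence of the language of lattices, and it is computable from the system.

\section{Coherent frames without markings}\label{Halt}

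\begin{thm}\label{ThmA}
Suppose that the system has a solution of width at least $2$.
Then for every non-zero ideal $K$, there is a coherent frame with $U_0\leq K$ which has no marking.
\end{thm}

\begin{proof}
Let $u_1\ldots u_n$ be a solution of width $L\geq2$, and put $u_0=\#$.
We first describe the run of the queue on this word.
For $0\leq j\leq n$, let $e(j)=\max(j-L-1,0)$, and define $B_j\colon\{0,\ldots,n\}\to P$ by the first applicable clause of
\[
B_j(i)=\begin{cases}
0&\text{if }i>j,\\
\sw^1_{u_i}&\text{if }i=j,\\
\sw^2_{u_i}&\text{if }i=j-1,\\
\sr^1_{u_i}&\text{if }i=j-L\geq1,\\
\sr^2_{u_i}&\text{if }i=e(j),\\
\top&\text{if }i<e(j),\\
\sm&\text{otherwise.}
\end{cases}
\]
For $L<j\leq n$, also define
\[
B^*_j(i)=\begin{cases}
B_j(i)&\text{if }i\geq j,\\
\scc_{u_i}&\text{if }i=j-1,\\
\sd&\text{if }j-L\leq i<j-1,\\
\top&\text{if }i<j-L.
\end{cases}
\]
Let $\mathcal T$ be the tree with root $B_0$ in which $B_{j+1}$ and $B^*_j$, when defined, are the children of $B_j$.
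We write $\leq$ for the tree order.
The definitions give, for all $B,B'\in\mathcal T$:
\begin{itemize}
\item[(i)] $B(i)\leq B'(i')$ whenever $B\leq B'$ and $i'\leq i$;
\item[(ii)] $B(i)\in P_{u_i}$, and if $B(i)\neq0$, then $B_i\leq B$.
\end{itemize}

Choose $\kappa\in K$ consistent with $T$, and take $\xi$ from Fact \ref{flex} for $T+\kappa$.
Let $S=T+\kappa+\exists x\,\xi(x)$, and take $\ell$ from Lemma \ref{tree} for $S$ and $\mathcal T$.
In a model $M$ of $S$, regard the unique $x$ satisfying $\xi(x)$ as the code of an $n$-tuple $x_1,\ldots,x_n$, the \emph{coordinates} of $M$.
Let $h(M)$ be the greatest $h\leq n$ such that $x_1,\ldots,x_h$ are all standard.
For $k\in\omega$, both $x_j=\overline k$ and $x_j\neq\overline k$ are $\Sigma_1$ statements over $S$.
So two models of $S$ related by $\sqsubseteq$ have the same standard coordinates, and the same value of $h$.

\begin{cl}\label{grid}
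Given finitely many ideals, there are models $M_{i,B}\models S$, for $i\leq n$ and $B\in\mathcal T$, such that $h(M_{i,B})=n-i$, $\ell(M_{i,B})=B$, and each of the given ideals which holds in $M_{i,B}$ also holds in $M_{i',B'}$ whenever $i'\leq i$ and $B\leq B'$.
\end{cl}

\begin{proof}
For each $y\in\omega^n$, there is a model of $S$ with coordinates $y$.
Apply Lemma \ref{tree}.2 to reach the root, and then Lemma \ref{tree}.1 along $\mathcal T$.
This gives models $M^y_B$ with coordinates $y$ such that $\ell(M^y_B)=B$, and $M^y_B\sqsubseteq M^y_{B'}$ for $B\leq B'$.

Fix a non-principal ultrafilter on $\omega$.
For shorter tuples $y$, define $M^y_B$ by downward recursion as the ultraproduct of the models $M^{y,k}_B$, $k\in\omega$.
By \L o\'s's theorem, we still have $\ell(M^y_B)=B$, and $M^y_B\sqsubseteq M^y_{B'}$ for $B\leq B'$.
The coordinates of $M^y_B$ begin with $y$ and the next one is nonstandard, so $h(M^y_B)$ is the length of $y$.

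An ideal which holds in $M^y_B$ holds in $M^{y,k}_B$ for almost all $k$.
Since there are only finitely many ideals and nodes to consider, we can choose $y_1,\ldots,y_n$ in turn so that, for all $B$ and $h<n$, each given ideal holding in $M_B^{y_1,\ldots,y_h}$ holds in $M_B^{y_1,\ldots,y_{h+1}}$.
Put $M_{i,B}=M_B^{y_1,\ldots,y_{n-i}}$.
\end{proof}

Let $U_p$ be generated by the $\Sigma_1$ sentences saying that $\kappa$ holds, that the coordinates exist and begin with $\overline{k_1},\ldots,\overline{k_h}$, and that $\ell$ visits $B$.
Here $h\leq n$, $k_1,\ldots,k_h\in\omega$ and $B\in\mathcal T$ are subject to $B(n-h)\geq p$.
By (i), a model $M$ of $T$ satisfies $U_p$ exactly when $M\models S$ and $B(n-h(M))\geq p$ for $B=\ell(M)$.
The model $M_{n,B_0}$ satisfies $U_0$ and no other $U_p$.
Hence we have a frame with $U_0\leq K$, and $f(M_{i,B})=B(i)$.

To see that it is coherent, suppose $f(M)=y\neq0$ and let $i=n-h(M)$.
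By (ii) and Lemma \ref{tree}.2, we have $y\in P_{u_i}$, and there is a model $M'\sqsubseteq M$ of $S$ with $\ell(M')=B_i$.
Then $f(M')=B_i(i)=\sw^1_{u_i}$, and every ideal holding in $M'$ holds in $M$.

Suppose that the frame had a marking.
Apply Claim \ref{grid} to the ideals of the marking, and write $(i,B)\in X$ for $M_{i,B}\models X$.

\begin{cl}\label{alive}
If $B_j(i)$ belongs to a type $\tau$, then $(i,B_j)\in A_\tau$.
\end{cl}

\begin{proof}
We use induction on $j$.
For $i=0$, the claim follows from \textbf{M1}.
If $B_{j-1}(i)\in\tau$, it follows from the induction hypothesis and Claim \ref{grid}.
The remaining cases are $i=j\geq1$ and $i=j-L\geq1$.
In these cases, by \textbf{M1}, it suffices to refute $(i,B_j)\in E_J$ for bad $J$.
So assume $(i,B_j)\in E_J$.
Then $(i',B_j)\in E_J$ for all $i'\leq i$.

If $j=1$, then \textbf{M2} at $(0,B_1)$ gives $W_\#\in J$, which is impossible.
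Let $j\geq2$, $s=u_{j-1}$ and $s'=u_{e(j)}$.
As we started from a solution, $s$ matches $s'$.
By the cases already treated, $(j-1,B_j)\in A_{W_s}$ and $(e(j),B_j)\in A_{R_{s'}}$.
Since $e(j)<i$, condition \textbf{M2} yields $R_{s'}\in J$.

Case 1: $i=j$.
Then \textbf{M2} at $(j-1,B_j)$ gives $W_s\in J$.

Case 2: $i=j-L$.
We have $(j-1,B^*_j)\in A_{W_s}$, and so $(j-1,B_j^*)\in C_s$ by \textbf{M3}.
Since $i<j-1$, it follows that $(i,B^*_j)\in C_s\wedge E_J$.
As $B_j^*(i)=\sd$, condition \textbf{M4} gives $W_s\in J$.

In both cases $J$ is good, a contradiction.
\end{proof}

Claim \ref{alive} gives $(n,B_n)\in A_{W_{u_n}}$.
Since $u_n$ is final, this contradicts \textbf{M5}.
\end{proof}

\section{Existence of markings}\label{Nonhalt}

This section is devoted to the following theorem.

\begin{thm}\label{ThmB}
If the system has no solution, then every coherent frame has a marking.
\end{thm}

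In Subsection \ref{Plays}, we construct markings of certain finite arrays.
In Subsection \ref{Frames}, we show that a coherent frame is described, inside each model, by one such array of nonstandard size.

\subsection{Plays}\label{Plays}

Everything in this subsection is finite combinatorics and is formalizable in $\PA$.

\begin{defn}
A \emph{play} on the \emph{rows} $0,\ldots,N-1$ consists of letters $s_0,\ldots,s_{N-1}\in\A^\#$ and a sequence of \emph{columns} $\gamma_0,\gamma_1,\ldots$ such that:
\begin{itemize}
\item $\gamma_k(i)\in P_{s_i}$ for $i<N$, and $\gamma_k(0)\leq\dots\leq\gamma_k(N-1)$;
\item all entries of $\gamma_0$ are $0$;
\item $\gamma_{k+1}$ is obtained from $\gamma_k$ by replacing one entry $\gamma_k(i)$ by an element covering it in $P_{s_i}$.
\end{itemize}
Let $J_k$ be the set of types met by $\gamma_k$.
We call $\gamma_k$ \emph{good} if $J_k$ is good.
A stage $k$ is \emph{live} if there is $k'\leq k$ such that $W_\#\in J_{k'}$ and all of $\gamma_{k'},\ldots,\gamma_{k-1}$ are good.
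\end{defn}

A row with a larger number is said to be \emph{higher}.
Each row changes at most seven times, so every play is finite.

\begin{lem}\label{sound}
Suppose that $W_z\in J_k$ for some final letter $z$ and some live stage $k$ of a play on $N$ rows.
Then the system has a solution of length at most $N$.
\end{lem}

\begin{proof}
Take the least such $k$, and let $k_0\leq k$ be the last stage with $W_\#\in J_{k_0}$.
The stages $k_0,\ldots,k$ are live, and $\gamma_{k_0},\ldots,\gamma_{k-1}$ are good.
By Lemma \ref{P}.5, $k>k_0$.
Hence $\gamma_{k_0+1}$ arises by changing some row $b$ from $\sw^2_\#$ to $\sr^2_\#$.
In $\gamma_{k_0+1}$, the entries below $b$ are $0$ or $\sw^1_a$, and those above $b$ are $\sr^2_\#$ or $\top$.
So $k>k_0+1$.
Thus $\gamma_{k_0+1}$ is good, and its entry in row $b-1$ is $\sw^1_a$.

The rows below $b$ which are non-zero at stage $k$ have letters in $\A$, by the choice of $k_0$.
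Divide them into maximal intervals with a constant letter.
Reading downwards, call these intervals the \emph{cells} $1,\ldots,n$, and let $u_1,\ldots,u_n$ be their letters.
Cell $0$, with $u_0=\#$, consists of the rows with entry $\sr^2_\#$ at stage $k_0+1$.
We have $u_1=a$ and $n\leq N$.
By the minimality of $k$, the lowest non-zero row of $\gamma_k$ has just left $0$, and $u_n$ is final.
We show that $u_1\ldots u_n$ is a solution.

Consider the columns $\gamma_{k_0+1},\ldots,\gamma_{k-1}$.
They are good and do not meet $W_\#$.
By Lemma \ref{P}.4, they contain no $\scc_s$.
Call $(j,l)$ a \emph{matching pair} of such a column if the column has a $\sw$-entry in cell $j$ and an $\sr$-entry in cell $l$, and $u_j$ matches $u_l$.
Each of these columns has a matching pair.

Let $1\leq j<n$, and let $\gamma$ be the column just before the highest row of cell $j+1$ leaves $0$.
The lowest non-zero entry of $\gamma$ is in cell $j$.
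It is a $\sw$-entry, because $\gamma$ has one, and it lies above $\sw^1_{u_{j+1}}$ in $P$.
Since $u_j\neq u_{j+1}$, this entry is $\sw^2_{u_j}$, and $u_j\rH u_{j+1}$.
Moreover, all $\sw$-entries of $\gamma$ equal $\sw^2_{u_j}$ and lie in cell $j$.
Therefore
\begin{equation}\label{each}
\text{for each $j$ with $1\leq j<n$, some column has a matching pair $(j,l)$.}
\end{equation}
Let $L$ be the width of $u_1\ldots u_n$.
By what we have just shown about $H$, the letter $u_j$ is initial exactly when $j\leq L$.

By Lemma \ref{P}.2, the $\sw$-entries of a column occupy consecutive rows.
They take at most two values, so they lie in one cell or in two adjacent cells.
The same is true of the $\sr$-entries.
After stage $k_0+1$, no row passes directly from one type to another.
So, of two successive columns, one has a $\sw$-entry or an $\sr$-entry in every row in which the other has an entry of that kind.
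It follows that matching pairs $(j,l)$ and $(j',l')$ of successive columns satisfy $|j-j'|\leq1$ and $|l-l'|\leq1$.

We prove by induction along the columns that $j-l=L$ for every matching pair $(j,l)$ with $l\geq1$.
There is no such pair in $\gamma_{k_0+1}$.
Let $(j,l)$ be such a pair in a later column, so that $j>L$, and let $(j',l')$ be a matching pair of the preceding column.
If $l'=0$, then $j'\leq L$, which forces $j=L+1$ and $l=1$.
If $l'\geq1$, then $j'-l'=L$.
The conditions on $\varphi$ make both $j-l$ and $j'-l'$ divisible by $3$.
They differ by at most $2$, so they are equal.

If $L<j<n$, then the pair given by (\ref{each}) has $l\geq1$.
Hence $l=j-L$ and $u_{j-L}\rV u_j$.
\end{proof}

A \emph{position} of a play is a pair $(i,k)$ of a row and a stage, and its \emph{entry} is $\gamma_k(i)$.
Positions are ordered coordinatewise.
For a stage $k$ which is not live, let $J(k)=J_{k'}$, where $k'$ is the last live stage before $k$, and let $J(k)=\emptyset$ if there is no such stage.
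The set $J(k)$ is bad, since otherwise $k'+1$ would be live.
We define upward closed sets of positions by listing their generators:
\begin{itemize}
\item $A_\tau$ is generated by the positions $(i,k)$ with $k$ live and $\gamma_k(i)\in\tau$;
\item $E_J$ is generated by the positions $(i,k)$ such that $k$ is not live, $J(k)=J$, and $\gamma_k(i)$ belongs to a type other than $W_\#$ and $R_\#$;
\item $C_s$ is generated by the positions in $A_{W_s}$ with entry $\scc_s$.
\end{itemize}
Whether $(i,k)$ belongs to one of these sets depends only on $\gamma_0,\ldots,\gamma_k$.

\begin{lem}\label{mark}
Suppose that the system has no solution of length at most $N$.
Then, in every play on $N$ rows, these sets satisfy \textbf{\upshape M1}--\textbf{\upshape M5}, with positions in place of models and entries in place of values of $f$.
\end{lem}

\begin{proof}
Condition \textbf{M3} holds by definition.
For final $z$, the set $A_{W_z}$ is empty by Lemma \ref{sound}, which gives \textbf{M5}.
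A stage at which $W_\#$ is present is live, and so is the next stage.
In particular, a row can enter $R_\#$ only at a live stage.
Now \textbf{M1} follows from the definitions.

For the other two conditions we need an observation.
\begin{itemize}
\item[$(*)$] Suppose $s_{i'}\in\A$, $\gamma_{k'}(i')\neq0$ and $W_\#\notin J_{k'}$.
If $(i',k')\leq(i,k)$ and $\gamma_k(i)\neq\top$, then $W_\#$ belongs to none of $J_{k'},\ldots,J_k$.
\end{itemize}
Indeed, a row which is in $W_\#$ at one of these stages had entry $0$ at stage $k'$, so it is lower than $i'$.
By Lemma \ref{P}.3, row $i'$ then has entry $\top$, and hence $\gamma_k(i)=\top$.

Let $(i,k)\in E_J$ with $\gamma_k(i)\neq\top$, and let $(i',k')\leq(i,k)$ be a generator of $E_J$.
By $(*)$, none of the stages $k',\ldots,k$ is live.
So, if there is a live stage before $k$, then the last one, say $k_0$, satisfies $J_{k_0}=J$.

\textbf{M2}: Suppose that $\gamma_k(i)\in\tau$ and that $(i_1,k_1)\leq(i,k)$ is a generator of $A_\tau$.
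Then $k_1\leq k_0$, and
\[
\gamma_{k_1}(i_1)\leq\gamma_{k_0}(i_1)\leq\gamma_k(i).
\]
Since $\tau$ is convex, $\tau\in J_{k_0}=J$.

\textbf{M4}: Suppose that $(i_2,k_2)\leq(i_1,k_1)\leq(i,k)$, where $(i_1,k_1)$ is a generator of $C_s$ and $(i_2,k_2)$ is a generator of $A_{W_s}$.
Then $k_2\leq k_0$.
By Lemma \ref{P}.4, $J_{k_1}$ is bad.
By $(*)$, $W_\#$ belongs to none of $J_{k_1},\ldots,J_k$.
Thus none of the stages $k_1+1,\ldots,k$ is live, and $k_0\leq k_1$.
We obtain
\[
\gamma_{k_2}(i_2)\leq\gamma_{k_0}(i_2)\leq\gamma_{k_1}(i_1)=\scc_s.
\]
Since $W_s$ is convex, $W_s\in J_{k_0}=J$.
\end{proof}

\subsection{From frames to plays}\label{Frames}

Fix a coherent frame $(U_p)_{p\in P}$ and primitive recursive enumerations of its ideals.
Let $F_n(t)$ be the least downward closed subset of $P$ which contains $0$ and contains each $q\neq0$ such that one of the first $\min(n,t)$ sentences of $U_q$ is verified by time $t$.
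This is a primitive recursive function, provably increasing in $n$ and in $t$.
In a model $M$ of $T$, let $F_n$ be the eventual value of $F_n(t)$.
For standard $n$ we have $F_n\subseteq\dn f(M)$, with equality for all sufficiently large standard $n$.

We say that an interval $[k,l]$ is \emph{stamped by $s\in\A^\#$ at time $t$} if $F_k(t)=F_l(t)=\{0,\sw^1_s\}$.
The following lemma is where coherence is used.

\begin{lem}\label{stamp}
There are recursive functions $\alpha$ and $\beta$, with $\alpha(n),\beta(n)>n$, such that the following hold in every model of $T$, for every $n\in\omega$:
\begin{enumerate}
\item If $[n,\alpha(n)]$ is stamped by $s$ at some time, then $F_n\subseteq\dn y\subseteq F_{\alpha(n)}$ for some $y\in P_s$;
\item If $F_n(t)\neq\{0\}$, then some interval $[k,\alpha(k)]\subseteq[n,\beta(n)]$ is stamped at a time $\leq t$.
\end{enumerate}
\end{lem}

\begin{proof}
1: For $l>n$, let $\Phi_{n,l}$ be the sentence saying that there is $y\in P$ with $F_n\subseteq\dn y\subseteq F_l$ such that either $y=0$, or $F_k(t)=\{0,\sw^1_{s'}\}$ for some $k\in[n,l]$, some $t$ and some $s'$ with $y\in P_{s'}$.
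Clearly $\Phi_{n,l}$ implies $\Phi_{n,l+1}$.

Every model $M$ of $T$ satisfies some $\Phi_{n,l}$ with $y=f(M)$.
This is clear if $y=0$.
Otherwise, let $X$ be the ideal generated by the sentences $\exists t\,(F_k(t)=\{0,\sw^1_{s'}\})$, where $k\geq n$ and $y\in P_{s'}$.
It holds in every model whose $f$-value is one of these $\sw^1_{s'}$.
By coherence, it holds in $M$, as required.
By compactness, $T\vdash\Phi_{n,l}$ for some $l>n$.
Let $\alpha(n)$ be the first such $l$ found by a search through the proofs of $T$.

Suppose that $[n,\alpha(n)]$ is stamped by $s$, and take $y$ as in $\Phi_{n,\alpha(n)}$.
Then $y\neq0$.
At the time of stamping, $F_k(t)=\{0,\sw^1_s\}$ for all $k\in[n,\alpha(n)]$.
Since $F_k(t)$ increases with $t$, it never equals $\{0,\sw^1_{s'}\}$ with $s'\neq s$.
Hence $y\in P_s$.

2: The sentences ``$[k,\alpha(k)]$ is stamped at some time'', for $k\geq n$, generate an ideal which holds whenever $f(M)$ is of the form $\sw^1_s$.
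By coherence, it holds whenever $f(M)\neq0$.
By compactness and proof search, we find $\beta(n)>n$ such that $T$ proves: if $F_n\neq\{0\}$, then some $[k,\alpha(k)]\subseteq[n,\beta(n)]$ is stamped at some time.
If $F_n(t)\neq\{0\}$ and this interval is stamped by $s$ at a time later than $t$, then
\[
\{0\}\neq F_n(t)\subseteq F_k(t)\subseteq F_{\alpha(k)}(t)\subseteq\{0,\sw^1_s\}.
\]
So it is already stamped at time $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Put $n_0=0$ and $n_{i+1}=\beta(n_i)$.
We describe a construction in $\PA$ and examine it in a model $M$ of $T$.

Let $t^*$ be the least $t$ with $F_t(t)\neq\{0\}$, if there is one.
It exists whenever $f(M)\neq0$.
It cannot be standard.
For otherwise some member of some $U_q$ with $q\neq0$ would be true, and therefore provable, contrary to $U_0\nleq\bigvee_{p\neq0}U_p$.

Suppose that $t^*$ exists.
Let $N\leq t^*$ be greatest such that
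\begin{itemize}
\item the computations of $n_0<\dots<n_N$, and of $\alpha(k)$ for all $k\leq n_N$, finish within $t^*$ steps; and
\item the system has no solution of length at most $N$.
\end{itemize}
Every standard number has these properties, so $N$ is nonstandard.

For $i<N$, let $t_i$ be the least $t$ with $F_{n_i}(t)\neq\{0\}$, or $\infty$ if there is none.
If $t_i<\infty$, let $s_i$ be the first letter which stamps an interval $[k,\alpha(k)]\subseteq[n_i,n_{i+1}]$ at a time $\leq t_i$.
If there is no such letter or $t_i=\infty$, let $s_i=a$.
Put $\rho_{-1}(t)=0$, and, using Lemma \ref{P}.1, define
\[
\rho_i(t)=\begin{cases}
0&\text{if }t<t_i,\\
\text{the least upper bound of }F_{n_i}(t)\cup\{\rho_{i-1}(t)\}\text{ in }P_{s_i}&\text{if }t\geq t_i.
\end{cases}
\]
Since $t_{i+1}\leq t_i$, the value $\rho_i(t)$ increases with both $i$ and $t$.
Also $\rho_i(0)=0$.

We turn these values into a play.
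To pass from time $t$ to time $t+1$, treat the rows from the highest to the lowest, and raise row $i$ from $\rho_i(t)$ to $\rho_i(t+1)$ by covering steps in $P_{s_i}$, chosen in a fixed way.
All intermediate columns are increasing.
The columns produced up to time $t$ form a primitive recursive function of $t^*$ and $t$, because $s_i$ is determined before row $i$ moves.

Let $\rho_i$ be the eventual value of $\rho_i(t)$ in $M$.

\begin{cl}\label{track}
For all standard $i$, we have $F_{n_i}\subseteq\dn\rho_i$ and $\rho_i\in F_{n_{i+1}}$.
\end{cl}

\begin{proof}
The first assertion holds by definition.
The second is proved by induction on $i$, and is trivial if $t_i=\infty$.
Otherwise, by Lemma \ref{stamp}.2, $s_i$ does stamp some $[k,\alpha(k)]\subseteq[n_i,n_{i+1}]$.
Lemma \ref{stamp}.1 provides $y\in P_{s_i}$ with
\[
F_{n_i}\subseteq F_k\subseteq\dn y\subseteq F_{\alpha(k)}\subseteq F_{n_{i+1}}.
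\]
By the induction hypothesis, $\rho_{i-1}\in F_{n_i}$.
So $y$ is an upper bound of $F_{n_i}\cup\{\rho_{i-1}\}$ in $P_{s_i}$.
Hence $\rho_i\leq y$, and $\rho_i\in F_{n_{i+1}}$.
\end{proof}

By Claim \ref{track}, $\rho_i=f(M)$ for all sufficiently large standard $i$.

Let $Y$ be any of the sets $A_\tau$, $E_J$, $C_s$ of positions of this play.
Let $\widehat Y$ be the ideal generated by the $\Sigma_1$ sentences
\[
\text{``$t^*$ exists, and $(\overline i,k)\in Y$ for some stage $k$''}\qquad(i\in\omega).
\]
We check that these ideals form a marking.
Conditions \textbf{M1}--\textbf{M5} only concern models $M$ with $f(M)\neq0$.
In such a model the play is defined, and it has a last stage $k$.
The sets $Y$ are upward closed and finite in number.
Therefore we can choose a standard $i$ so large that $\gamma_k(i)=f(M)$ and, for every $Y$,
\[
M\models\widehat Y\quad\text{if and only if}\quad(i,k)\in Y.
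\]
By the choice of $N$, Lemma \ref{mark} applies inside $M$.
So \textbf{M1}--\textbf{M5} hold at the position $(i,k)$, and hence for $M$.
\end{proof}

\section{Undecidability}\label{Main}

\begin{thm}\label{main}
From a Turing machine one can compute an $\forall\exists$ sentence $\chi$ of the language of lattices such that, for every consistent r.e.~extension $T$ of\/ $\PA$ and all $\mathbf a<\mathbf b$ in $\D_T$, the following are equivalent:
\begin{enumerate}
\item $\chi$ is true in the lattice $[\mathbf a,\mathbf b]$;
\item The machine does not halt on the blank tape.
\end{enumerate}
In particular, the $\forall\exists$ theory of\/ $\D_\PA$ is undecidable.
\end{thm}

\begin{proof}
Take the system given by Lemma \ref{TM}, and let $\chi$ be the negation of the sentence $\psi$ of Section \ref{Sent}.
Let $\mathbf a$ and $\mathbf b$ be the ideals $I<K$.
The theory $T+\{\neg\sigma:\sigma\in I\}$ is consistent, and its ideals are exactly the ideals over $T$ which contain $I$.
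Passing to this theory, we may assume that $I$ is the least ideal.

Consider a frame with $U_0\leq K$.
Every model with $f(M)\neq0$ satisfies $K$.
Hence the definitions of coherence and of a marking are unaffected if the ideals quantified over are replaced by their meets with $K$.
So $\psi$ holds in $[I,K]$ exactly when some frame with $U_0\leq K$ is coherent and has no marking in $\D_T$.
If the machine halts, there is such a frame by Theorem \ref{ThmA}.
If it does not halt, there is none by Theorem \ref{ThmB}.
\end{proof}

The number of quantifier blocks cannot be reduced.
We record the routine argument.

\begin{prop}
For all $\mathbf a<\mathbf b$ in $\D_T$, the existential theory of the lattice $[\mathbf a,\mathbf b]$ is decidable.
\end{prop}

\begin{proof}
As above, we may assume that the interval consists of the ideals below a non-zero ideal $K$.
Choose $\kappa\in K$ consistent with $T$, and take $\xi$ from Fact \ref{flex} for $T+\kappa$.
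The sentences $\kappa\wedge\xi(\overline k)$ generate non-zero ideals whose pairwise meets are zero.
So every finite Boolean lattice, and hence every finite distributive lattice, embeds into the interval.
An existential sentence with $n$ variables therefore holds in the interval just when it holds in some distributive lattice with at most $n$ generators.
These lattices are finite, and we can list them.
\end{proof}

\begin{cor}
For all $\mathbf a<\mathbf b$ in $\D_T$, the $\forall\exists\forall$ theory of the partial order $([\mathbf a,\mathbf b],\leq)$ is undecidable.
\end{cor}

\begin{proof}
The relations $z=x\vee y$ and $z=x\wedge y$ have universal definitions in terms of $\leq$.
In $\chi$, introduce an existentially quantified variable for each compound term, and add the corresponding definitions as conjuncts.
\end{proof}

\begin{rem}
Fact \ref{OH} also holds for r.e.~extensions of $\ZF$ in the language of set theory, with $\Pi_1$ referring to arithmetical sentences, since these theories are reflexive.
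Thus, if $\ZF$ is consistent, its lattice of degrees of interpretability is isomorphic to $\D_T$, where $T$ is the arithmetical part of $\ZF$.
All results of this section apply to it.
\end{rem}

Our sentence $\chi$ applies both lattice operations to its existentially quantified variables, so the proof says nothing about the two-quantifier theory of the order alone.

\begin{prob}
Is the $\forall\exists$ theory of the partial order $(\D_\PA,\leq)$ decidable?
\end{prob}

Theorem \ref{main} shows that the $\forall\exists$ theory of the lattice $\D_T$ is $\Pi_1$-hard, but we have not proved a matching upper bound.

\begin{prob}
Is the $\forall\exists$ theory of the lattice $\D_\PA$ a $\Pi_1$ set?
Is it the same as that of $\D_T$ for every $\Sigma_1$-sound $T$?
\end{prob}

\end{document}
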